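\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\let\bs\boldsymbol
\def\xx{{\bs x}}
\def\yy{{\bs y}}
\def\aa{{\bs a}}
\def\uu{{\bs u}}
\def\zz{{\bs z}}
\def\zzeta{{\bs \zeta}}
\def\eeta{{\bs \eta}}
\def\Stab{\mathrm{Stab}}
\def\cT{\mathcal{T}}
\def\cN{\mathcal{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}

\title{A contour integral proof of 3d mirror symmetry for the cotangent bundle of the full flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinkins proved that the elliptic stable envelope transforms the vertex functions of the cotangent bundle of the full flag variety into those of its 3d mirror. We give a short proof which does not use the pole cancellation theorem of Aganagic and Okounkov and assumes no difference equations. We first show that the normalized vertex functions at two dual fixed points have the same formal expansion in $\aa$ and $\zz$. Ramanujan's ${}_1\psi_1$ sum turns this expansion into an integral of the elliptic weight function over a compact torus. The theorem follows by expressing the weight function through its fixed point restrictions.
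\end{abstract}

\section{Introduction}

In this paper we give a short proof of 3d mirror symmetry for the vertex functions of the cotangent bundle $X$ of the variety of full flags in $\CC^n$.

The torus fixed points of $X$ are permutations $I$, and quasimap theory attaches to each of them a \textit{vertex function} $V_I(\aa,\zz)$, see \cite{Ok} Section 7. It is a power series in the K\"ahler parameters $\zz$ whose coefficients are rational in the equivariant parameters $\aa$. The mirror $X^!$ is a second copy of $X$. The fixed point $I$ corresponds to $I^!=I^{-1}$, and a change of variables $\kappa$ exchanges the two kinds of parameters, so the vertex functions of $X^!$ are power series in $\aa$. The work of Aganagic and Okounkov \cite{AO} predicts that the two families of series are related by the elliptic stable envelope. This was confirmed for hypertoric varieties in \cite{SZ}, and for $X$ by Dinkins in \cite{Din}.

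\begin{Theorem}[Theorem \ref{mainthm}]
In the normalization of Definition \ref{norm}, every fixed point $I$ satisfies
$$
\widetilde V^!_{I^!}(\aa^!,\zz^!)=\kappa\Big(\sum_{J}\mathbf{Stab}_{I,J}\,\widetilde V_J(\aa,\zz)\Big).
$$
\end{Theorem}

Botta and Dinkins \cite{BD} extended the result to bow varieties of finite type $A$, by an induction that takes this theorem as its base case. We know of no proof other than the original one. That proof combines the Macdonald equations in $\zz$ from \cite{Kor}, the Macdonald equations in $\aa$ from \cite{KZ}, the pole cancellation theorem of \cite{AO}, and a uniqueness theorem from \cite{NS} with an asymptotic analysis of each term on the right hand side.

Our argument is already visible for $n=2$ and $I=(1,2)$. Up to an explicit prefactor, the vertex function expands as
$$
\sum_{f,m\geq0}\frac{(\hbar)_f}{(q)_f}\frac{(q/\hbar)_m}{(q)_m}\,q^{-fm}\,(\hbar z/q)^f a^m .
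$$
This double series is mirror symmetric, and it diverges. Summing over $m$ first gives the vertex function of $X$, while summing over $f$ first gives that of $X^!$. In Section 2 we prove the same formal symmetry for all $n$ and $I$. In Section 4 we replace each sum over $f$ by an integral over a circle. The result is holomorphic at $\aa=0$ by inspection, and the integrand is the elliptic weight function times a factor independent of $I$. The sum over $J$ then comes from an interpolation formula for the weight function, which we derive in Section 3. No poles have to be cancelled between different fixed points, and no asymptotics have to be computed.

We quote the explicit formulas for the vertex function and the stable envelope, the exchange relation for weight functions, the $q$-binomial theorem, and Ramanujan's ${}_1\psi_1$ sum. Everything else is proved below.

Several of the ideas are borrowed. Comparing two series through a Macdonald equation and their constant terms is the strategy of \cite{Din}. The one equation that we need is contained in \cite{KZ} and \cite{NS}, and we derive it by the kernel function method of \cite{MN}. The two commuting operators in Proposition \ref{formal} are adapted from the recursion of Noumi and Shiraishi in \cite{NS} Section 5. Integrals with elliptic weight functions were used to construct asymptotic solutions of $q$-difference equations by Tarasov and Varchenko \cite{TV}, and they appear for vertex functions in \cite{AO} and \cite{AFO}. Our kernels are close to those of Shiraishi \cite{Sh}, see also \cite{NS} Section 8. What we add is the deduction of the full theorem from the formal symmetry by resummation and interpolation.

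\section{Vertex functions}

\subsection{Fixed points and notation}

We follow the conventions of \cite{Din}. Let $\mathcal V_k$ be the tautological bundle of rank $k$ on $X$, with $\mathcal V_n$ the framing. The equivariant parameters are $u_1,\dots,u_n,\hbar$, and $a_i=u_i/u_{i+1}$. At the fixed point $I=(I_1,\dots,I_n)$, the Chern roots of $\mathcal V_k$ are $u_{I_1},\dots,u_{I_k}$. We use the polarization $\sum_{k<n}\mathcal V_k^\vee\otimes(\mathcal V_{k+1}-\mathcal V_k)$ and the chamber $\mathfrak C$ in which all $a_i$ are attracting. The polarization at $I$ and the attracting part of $T_IX$ are
$$
T_I^{1/2}=\sum_{j<l}\frac{u_{I_l}}{u_{I_j}},\qquad
N_I^+=\sum_{\substack{j<l\\ I_j>I_l}}\frac{u_{I_l}}{u_{I_j}}+\sum_{\substack{j<l\\ I_j<I_l}}\frac{u_{I_j}}{\hbar u_{I_l}} .
$$
We fix square roots of all variables and put $\omega_I=\sqrt{\det T_I^{1/2}/\det N_I^+}$.

Let $0<|q|<1$, $\hbar\notin q^{\ZZ}$, and $s=q/\hbar$. We write $\varphi(w)=\prod_{i\geq0}(1-q^iw)$ and
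$$
(w)_d=\frac{\varphi(w)}{\varphi(q^dw)},\quad
\vartheta(w)=(w^{1/2}-w^{-1/2})\varphi(qw)\varphi(q/w),\quad
\gamma(w)=\frac{\varphi(qw)}{\varphi(\hbar w)} .
$$
These functions satisfy $\vartheta(qw)=-q^{-1/2}w^{-1}\vartheta(w)$ and
\begin{equation}\label{basic}
\{w\}_d:=\frac{(\hbar w)_d}{(qw)_d}=\frac{\gamma(q^dw)}{\gamma(w)},\qquad
\frac{\gamma(w)}{\vartheta(w)}=\frac{w^{-1/2}}{\varphi(\hbar w)\varphi(1/w)} .
\end{equation}
For a signed sum of monomials $T=\sum\pm w$, let $\Theta(T)=\prod\vartheta(w)^{\pm1}$ and $\Gamma(T)=\prod\gamma(w)^{\pm1}$. The latter is denoted by $\Phi((q-\hbar)T)$ in \cite{Din}.

\begin{Lemma}\label{flip}
Let $N$ be obtained from $T$ by replacing some of its terms $w$ by $1/(\hbar w)$, and let $\omega=\sqrt{\det T/\det N}$. Then
$$
\frac{\Gamma(N)}{\Theta(N)}=\omega\,\frac{\Gamma(T)}{\Theta(T)} .
$$
If rescaling the terms of $T$ by integer powers of $q$ multiplies $\omega$ by $q^p$, then it multiplies $\Gamma(N)/\Gamma(T)$ by $s^p$.
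\end{Lemma}
\begin{proof}
The last denominator in (\ref{basic}) is invariant under $w\mapsto1/(\hbar w)$, which gives the first claim. A replaced term contributes $\hbar^{1/2}w$ to $\omega$ and $\gamma(1/(\hbar w))/\gamma(w)$ to $\Gamma(N)/\Gamma(T)$. Under $w\mapsto qw$, these are multiplied by $q$ and $s$ respectively.
\end{proof}

\subsection{The vertex function and the dual variety}

By \cite{KZ} Theorem 3.1, with the K\"ahler parameters normalized as in \cite{Din},
\begin{equation}\label{ver}
V_I=\sum_{d}\ \prod_{k=1}^{n-1}\prod_{j=1}^{k}z_k^{d_{k,j}}\,
\frac{\prod_{l=1}^{k+1}\{u_{I_l}/u_{I_j}\}_{d_{k,j}-d_{k+1,l}}}{\prod_{l=1}^{k}\{u_{I_l}/u_{I_j}\}_{d_{k,j}-d_{k,l}}} .
\end{equation}
Here $d_{n,j}=0$, and the sum is over integers with $d_{k,j}\geq d_{k+1,j}$. The cited formula sums over a larger cone, but the other terms vanish because $\{1\}_d=0$ for $d<0$. We set
$$
\overline V_I=\Gamma(N_I^+)\,V_I .
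$$
If $w,\hbar w\notin q^{\ZZ}$, then $|\{w\}_d|^{\pm1}\leq \mathrm{const}\cdot\max(|s|,|s|^{-1})^{|d|}$, locally uniformly in $w$ and $\hbar$. So (\ref{ver}) converges for $\zz$ in a polydisc whose radius depends only on $n$ and, continuously, on $|s|$. The sum is holomorphic in all parameters away from the hypersurfaces $u_i/u_j\in q^{\ZZ}\cup\hbar q^{\ZZ}$, $i\neq j$.

Objects attached to the second copy $X^!$ carry the superscript $!$. The map $\kappa$ fixes $q$ and sends
$$
z_i\mapsto\hbar^!a_i^!,\qquad a_i\mapsto\hbar^!z_i^!/q,\qquad \hbar\mapsto q/\hbar^! .
$$
Introduce $\zeta_1,\dots,\zeta_n$ by $z_i=s\,\zeta_i/\zeta_{i+1}$. From now on we identify the parameters of $X$ and $X^!$ by $\kappa$. The superscript $!$ then stands for the exchange
\begin{equation}\label{swap}
\uu\longleftrightarrow\zzeta,\qquad \hbar\longleftrightarrow s .
\end{equation}

\subsection{Expansion in the equivariant parameters}

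Fix $I$. Let $x_{k,1},\dots,x_{k,k}$ be the Chern roots of $\mathcal V_k$. We regard them as the $k$th row of a triangular array, whose top row is $x_{n,j}=u_{I_j}$. As coordinates on the lower rows we use
$$
\xi_{k,j}=x_{k,j}/x_{k+1,j},
$$
so that $\xi=1$ is the fixed point $I$. Sums and products labelled by $k,j$ run over $1\leq j\leq k<n$. Let
$$
\cT=\sum_{k,j}\Big(\sum_{\substack{l\leq k+1\\ l\neq j}}\frac{x_{k+1,l}}{x_{k,j}}-\sum_{\substack{l\leq k\\ l\neq j}}\frac{x_{k,l}}{x_{k,j}}\Big),
$$
and let $\cN_I$ be obtained from $\cT$ by replacing each term $w$ with $I_j<I_l$ by $1/(\hbar w)$. At $\xi=1$, these sums telescope to $T_I^{1/2}$ and $N_I^+$. Writing $\delta$ for the indicator of a condition, we put
$$
e_{k,j}=k-j+\delta(I_j<I_{k+1}),\qquad
\nu_{k,j}=s^{-e_{k,j}}z_j\cdots z_k=s^{\delta(I_j>I_{k+1})}\frac{\zeta_j}{\zeta_{k+1}} .
$$
Then
\begin{equation}\label{det}
\sqrt{\det\cT/\det\cN_I}=\omega_I\prod_{k,j}\xi_{k,j}^{-e_{k,j}} .
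\end{equation}
Indeed, up to a power of $\hbar$, the left side is the product of the replaced terms with exponents $\pm1$. For $i<n$, the exponent of $x_{i,j}$ in this product is $-\delta(I_j<I_{i+1})-\delta(I_i<I_j)$. Summing over $j\leq i\leq k$ gives the exponent of $\xi_{k,j}$.

\begin{Proposition}\label{binom}
With the sum taken over all integers $f_{k,j}\geq0$,
$$
\overline V_I=\sum_f\Gamma(\cN_I)\big|_{\xi=q^{-f}}\prod_{k,j}\frac{(\hbar)_{f_{k,j}}}{(q)_{f_{k,j}}}\,\nu_{k,j}^{f_{k,j}} .
$$
\end{Proposition}
\begin{proof}
Put $f_{k,j}=d_{k,j}-d_{k+1,j}$ in (\ref{ver}) and separate the factors with $l=j$. By (\ref{basic}), we get
\begin{equation}\label{ver2}
\Gamma(T_I^{1/2})V_I=\sum_f\Gamma(\cT)\big|_{\xi=q^{-f}}\prod_{k,j}\frac{(\hbar)_{f_{k,j}}}{(q)_{f_{k,j}}}\,(z_j\cdots z_k)^{f_{k,j}} .
\end{equation}
By Lemma \ref{flip} and (\ref{det}), the value of $\Gamma(\cN_I)/\Gamma(\cT)$ at $\xi=q^{-f}$ is $\prod s^{e_{k,j}f_{k,j}}$ times its value $\Gamma(N_I^+)/\Gamma(T_I^{1/2})$ at $\xi=1$.
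\end{proof}

Each term of $\cN_I$ is a Laurent monomial in $\xi$ and $\hbar$ times a nonempty product of the $a_i$. Hence $\Gamma(\cN_I)$ is a power series in $\aa$ with constant term $1$, whose coefficients are Laurent polynomials in $\xi$. Proposition \ref{binom} thus gives an expansion
$$
\overline V_I=\sum_{m\in\ZZ_{\geq0}^{n-1}}c_{I,m}(\zz)\,\aa^m\in\CC[[\aa,\zz]] .
$$
The $q$-binomial theorem says that $\sum_{f\geq0}\frac{(\hbar)_f}{(q)_f}w^f=\varphi(\hbar w)/\varphi(w)$. So $c_{I,m}$ is the image of the coefficient of $\aa^m$ in $\Gamma(\cN_I)$ under the linear map
\begin{equation}\label{moment}
\prod_{k,j}\xi_{k,j}^{p_{k,j}}\longmapsto\prod_{k,j}\frac{\varphi(\hbar\nu_{k,j}q^{-p_{k,j}})}{\varphi(\nu_{k,j}q^{-p_{k,j}})} .
\end{equation}
In particular, $c_{I,m}$ is meromorphic on $\CC^{n-1}$, with poles only where some $\nu_{k,j}\in q^{\ZZ}$. The monomials $\nu_{k,j}/s$ are exactly the weights of $N^{!+}_{I^!}$, so
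\begin{equation}\label{const}
c_{I,0}=\prod_{k,j}\frac{\varphi(\hbar\nu_{k,j})}{\varphi(\nu_{k,j})}=\Gamma^!(N^{!+}_{I^!}) .
\end{equation}

\subsection{A difference equation}

Let $T_y$ be the shift $y\mapsto qy$. We need only the first Macdonald operator
$$
D_{\yy}=\sum_lA_l(\yy)T_{y_l},\qquad A_l(\yy)=\prod_{i\neq l}\frac{sy_l-y_i}{y_l-y_i} .
$$

\begin{Proposition}\label{dop}
Let $\eeta=\zzeta_{I^!}:=(\zeta_{I^!_1},\dots,\zeta_{I^!_n})$. Then $\Psi=\overline V_I$ solves
\begin{equation}\label{mac}
\sum_{c=1}^n\eta_c^{-1}\big(s^{1-c}A_c(\uu)T_{u_c}-1\big)\Psi=0 .
\end{equation}
\end{Proposition}
\begin{proof}
Write $y_j=u_{I_j}$, and let $F_n(\yy)$ be the series (\ref{ver2}) multiplied by $\prod_{k<n}(y_1\cdots y_k)^{-\log_qz_k}$. We show by induction on $n$ that
\begin{equation}\label{eig}
D_{\yy}F_n=\lambda_nF_n,\qquad\lambda_n=\sum_{j=1}^n\zeta_n/\zeta_j .
\end{equation}
This is clear for $F_1=1$. For $\yy=(y_1,\dots,y_{n+1})$ and $\xx=(x_1,\dots,x_n)$, put
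$$
K=\prod_{j,l}\gamma(y_l/x_j),\quad\Delta=\prod_{i\neq j}\gamma(x_i/x_j)^{-1},\quad
G=(x_1\cdots x_n)^{-\log_qz_n}F_n(\xx).
$$
Summing (\ref{ver2}) over the rows below the $n$th gives
$$
F_{n+1}(\yy)=\gamma(1)^{-n}\sum_{x_1\in y_1q^{\ZZ},\,\dots,\,x_n\in y_nq^{\ZZ}}K\Delta G .
$$
We may sum over the whole lattice because $\gamma(q^d)=0$ for $d<0$. For the same reason, this sum and its shifts are finite in each degree in $z_n$. For generic $\yy$, none of the functions below has a pole on the lattice. We have
\begin{equation}\label{kernel}
D_{\yy}K=K+s\sum_jA_j(\xx^{-1})T_{x_j}^{-1}K,\qquad
T_{x_j}\big(A_j(\xx^{-1})\Delta\big)=A_j(\xx)\Delta .
\end{equation}
The second identity follows from $\gamma(qw)/\gamma(w)=(1-\hbar w)/(1-qw)$. The first is the residue theorem for the form
$$
\prod_{l=1}^{n+1}\frac{sw-y_l}{w-y_l}\prod_{j=1}^n\frac{x_j-\hbar w}{x_j-qw}\ \frac{dw}{w},
$$
whose residues at $0$, $\infty$, $y_l$ and $x_j/q$ are
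$$
1,\qquad-s,\qquad(s-1)A_l(\yy)\frac{T_{y_l}K}{K},\qquad-s(s-1)A_j(\xx^{-1})\frac{T_{x_j}^{-1}K}{K} .
$$
The lattice is preserved by all the shifts. So (\ref{kernel}) gives
$$
D_{\yy}F_{n+1}=\gamma(1)^{-n}\sum K\Delta\,(1+sD_{\xx})G=(1+s\lambda_n/z_n)F_{n+1}=\lambda_{n+1}F_{n+1},
$$
which proves (\ref{eig}).

Now let $c=I_j$. The shift $T_{u_c}$ multiplies $\prod_{k<n}(y_1\cdots y_k)^{-\log_qz_k}$ by $s^{j-n}\zeta_n/\zeta_j$. The exponent of $u_c$ in $\omega_I$ is
$$
\#\{i<j\mid I_i<c\}-\#\{l>j\mid I_l>c\}=(c-1)-(n-j).
$$
By Lemma \ref{flip}, $T_{u_c}$ therefore multiplies $F_n/\overline V_I$ by $s^{1-c}\zeta_n/\eta_c$. This turns (\ref{eig}) into (\ref{mac}).
\end{proof}

Each $s^{1-c}A_c(\uu)$ is a power series in $\aa$ with constant term $1$. So for $\Psi=\sum\psi_m\aa^m$, equation (\ref{mac}) expresses $\ell_m\psi_m$ through coefficients of lower degree, where
$$
\ell_m=\sum_{c=1}^n(q^{m_c-m_{c-1}}-1)\,\eta_c^{-1},\qquad m_0=m_n=0 .
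$$
This linear form in $\eeta^{-1}$ is nonzero for $m\neq0$. Hence there is a unique solution $\Psi_n(\uu;\eeta)$ with $\psi_0=1$. Its coefficients are rational in $\eeta$, with products of the forms $\ell_m$ as denominators. Working over the fraction field of $\CC[[\zz]]$, we conclude that
\begin{equation}\label{unique}
\overline V_I=c_{I,0}\,\Psi_n(\uu;\zzeta_{I^!}) .
\end{equation}
At $a_{n-1}=0$, equation (\ref{mac}) reduces to the same equation for $n-1$. Thus $\Psi_n|_{a_{n-1}=0}=\Psi_{n-1}$.

\subsection{Formal mirror symmetry}

\begin{Proposition}\label{formal}
For every $I$, we have $\overline V^!_{I^!}=\sum_mc_{I,m}(\zz)\,\aa^m$ as power series in $\aa$ with coefficients meromorphic in $\zz$.
\end{Proposition}
\begin{proof}
Let $P_n\in\CC[[\aa,\zz]]$ be $\overline V_I$ for the identity permutation of $n$ letters. We first show that $P_n=P_n^!$, starting from $P_1=1$. Summing over the rows below the $n$th in Proposition \ref{binom} gives $P_{n+1}=H(MP_n)$, where
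$$
M=\prod_{j=1}^n\frac{\varphi(su_j/u_{n+1})}{\varphi(u_j/u_{n+1})},\qquad
H=\sum_{f\in\ZZ_{\geq0}^n}g_f\prod_{j=1}^n\Big(\frac{\zeta_j}{\zeta_{n+1}}T_{u_j}^{-1}\Big)^{f_j}
$$
for certain $g_f\in\CC[[a_1,\dots,a_{n-1}]]$. Set $a_n=0$ in this identity. Then $M$ becomes $1$, and $P_{n+1}$ becomes $M^!P_n$ by (\ref{const}) and (\ref{unique}). Together with the exchange (\ref{swap}), this gives
$$
HP_n=M^!P_n,\qquad H^!P_n^!=MP_n^! .
$$
For $j,l\leq n$, the operators $(\zeta_j/\zeta_{n+1})T_{u_j}^{-1}$ and $(u_l/u_{n+1})T_{\zeta_l}^{-1}$ commute. The first also commutes with functions of $\zzeta$, and the second with functions of $\uu$. Hence $H$ and $H^!$ commute. If $P_n=P_n^!$, then
$$
P_{n+1}=H(MP_n)=HH^!P_n=H^!HP_n=H^!(M^!P_n)=P_{n+1}^! .
$$

By (\ref{const}) and (\ref{unique}), the equality $P_n=P_n^!$ says that $V^!_{\mathrm{id}}=\Psi_n(\uu;\zzeta)$. The coefficients of both sides are rational in $\zzeta$, so we may permute these variables to get $V^!_{I^!}=\Psi_n(\uu;\zzeta_{I^!})$. Multiplying by (\ref{const}) and comparing with (\ref{unique}) finishes the proof.
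\end{proof}

\section{Weight functions and elliptic stable envelopes}

\subsection{Definitions}

\begin{Definition}
The elliptic weight function of $I$ is
$$
W_I=\mathrm{Sym}\,U_I,\qquad
U_I=\Theta(\cN_I)\prod_{k,j}\frac{\vartheta(\hbar^{e_{k,j}}z_j\cdots z_k\,\xi_{k,j})}{\vartheta(\hbar^{e_{k,j}}z_j\cdots z_k)},
$$
where $\mathrm{Sym}$ is the sum over all permutations of $x_{k,1},\dots,x_{k,k}$ in each row $k<n$. We write $W|_J$ for the result of substituting $x_{k,j}=u_{J_j}$ in these rows.
\end{Definition}

Up to sign, $W_I$ is the function $W^{\mathrm{ell}}$ of \cite{RTV} Section 2.4 for the partition $(\{n+1-I_1\},\dots,\{n+1-I_n\})$, divided by $\prod_{k<n}\prod_{j,l\leq k}\vartheta(\hbar x_{k,l}/x_{k,j})$. The variables $t^{(k)}_j$ and $h$ there are our $x_{k,j}$ and $\hbar$, the equivariant parameters there are $u_n,\dots,u_1$, and $\mu_j/\mu_{j+1}=\hbar z_j$.

Let $\Stab_{I,J}$ be the restriction to $J$ of the elliptic stable envelope of $I$, for our polarization and the chamber $-\mathfrak C$, normalized by $\Stab_{I,I}=\Theta(N_I^+)$. We use two known facts.
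\begin{itemize}
\item The stable envelope is given by the weight function: $\Stab_{I,J}=W_I|_J$. See \cite{RSVZ}, and \cite{Din} Section 3 for the present conventions. Lemma \ref{diag} below confirms the sign.
\item The exchange relation, \cite{RTV} Theorem 2.2: interchanging $u_i$ and $u_{i+1}$ in $W_I$ gives a linear combination of $W_I$ and $W_{I'}$, where $I'$ is $I$ with the values $i$ and $i+1$ interchanged. The coefficients are meromorphic in $\uu,\zz,\hbar$ and do not depend on the $x_{k,j}$ with $k<n$.
\end{itemize}

\subsection{Properties of the weight functions}

Let $L=(n,n-1,\dots,1)$. Note that $N_L^+=T_L^{1/2}$ and $\omega_L=1$. The next lemma is a special case of \cite{RTV} Lemmas 2.4 and 2.5.

\begin{Lemma}\label{diag}
We have $W_I|_I=\Theta(N_I^+)$ for all $I$, and $W_L|_J=0$ for $J\neq L$.
\end{Lemma}
\begin{proof}
A term of $W_I|_J$ is the value of $U_I$ at $x_{k,j}=u_{\pi(k,j)}$, where $\pi(k,\cdot)$ lists $\{J_1,\dots,J_k\}$ and $\pi(n,j)=I_j$. It contains the factor $\vartheta(1)=0$ if $\pi(k,j)=\pi(k+1,l)$ with $I_l<I_j$. By descending induction on $k$, a nonzero term therefore has $\pi(k,j)\geq I_j$ throughout. If $J=I$ or $I=L$, then $J_1+\dots+J_k\leq I_1+\dots+I_k$ for all $k$, which forces $\pi(k,j)=I_j$. Thus $J=I$, and the only nonzero term is $U_I|_{\xi=1}=\Theta(N_I^+)$.
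\end{proof}

Let $W^J$ be obtained from $W_L$ by permuting $\uu$ so that the top row becomes $(u_{J_1},\dots,u_{J_n})$.

\begin{Lemma}\label{interp}
As functions of the Chern roots,
$$
W_I=\sum_J\frac{\Stab_{I,J}}{\Theta(T_J^{1/2})}\,W^J .
$$
\end{Lemma}
\begin{proof}
Consider the span of the $n!$ weight functions over the field of meromorphic functions of $\uu,\zz,\hbar$. By the exchange relation it is stable under permutations of $\uu$, so it contains every $W^J$. By Lemma \ref{diag}, $W^J$ restricts to $\Theta(T_J^{1/2})$ at $J$ and to zero at the other fixed points. Hence the $n!$ functions $W^J$ form a basis, and restriction to $J$ gives the coefficient of $W^J$.
\end{proof}

\section{3d mirror symmetry of vertex functions}

\begin{Definition}[\cite{Din}]\label{norm}
Let
$$
\alpha_I=\prod_{i=1}^n\frac{\vartheta(\zeta_i\hbar^{i-n})\,\vartheta(u_{I_i}s^{n-i})}{\vartheta(\zeta_i/u_{I_i})},\qquad
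\widetilde V_I=\alpha_I\,\Gamma(T_I^{1/2})\,V_I,
$$
and
$$
\mathbf{Stab}_{I,J}=\frac{\omega_I}{\omega^!_{I^!}}\,\frac{\alpha^!_{I^!}}{\alpha_J}\,
\frac{\Theta(T^{!\,1/2}_{I^!})}{\Theta(N^{!+}_{I^!})}\,\frac{\Stab_{I,J}}{\Theta(T_J^{1/2})} .
$$
\end{Definition}

\begin{Theorem}\label{mainthm}
With the parameters identified by $\kappa$, every fixed point $I$ satisfies
$$
\widetilde V^!_{I^!}=\sum_J\mathbf{Stab}_{I,J}\,\widetilde V_J .
$$
\end{Theorem}

The factors $\alpha$ cancel. By Lemma \ref{flip} applied to $X^!$, the theorem is equivalent to
\begin{equation}\label{goal}
\overline V^!_{I^!}=\omega_I\sum_J\frac{\Stab_{I,J}}{\Theta(T_J^{1/2})}\,\Gamma(T_J^{1/2})\,V_J .
\end{equation}
By Section 2.2, both sides are holomorphic on the set of $(\hbar,\aa,\zz)$ with all $a_i$ and $z_i$ small and nonzero, outside a locally finite union of hypersurfaces. This set is connected, so we may and will assume that
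$$
|q|<|\hbar|<1 .
$$

\subsection{An integral formula}

Fix $r$ with $|\hbar|<r<1$. Ramanujan's ${}_1\psi_1$ sum, \cite{GR} (5.2.1), states that for $|\hbar|<|\xi|<1$ and $\nu\notin q^{\ZZ}$,
\begin{equation}\label{ram}
\sum_{p\in\ZZ}\frac{\varphi(\hbar\nu q^p)}{\varphi(\nu q^p)}\,\xi^p
=\frac{\varphi(q)\varphi(\hbar)\varphi(\nu\xi)\varphi(q/(\nu\xi))}{\varphi(\nu)\varphi(q/\nu)\varphi(\xi)\varphi(\hbar/\xi)}=:h_\nu(\xi).
\end{equation}
Let $\oint$ denote the average over the torus $|\xi_{k,j}|=r$. By (\ref{ram}), the linear map (\ref{moment}) is integration against $\prod h_{\nu_{k,j}}(\xi_{k,j})$. This leads us to define
$$
B_I=\oint\Gamma(\cN_I)\prod_{k,j}h_{\nu_{k,j}}(\xi_{k,j}) .
$$

\begin{Lemma}\label{dual}
There is an $\epsilon>0$ such that $B_I$ is holomorphic for $|a_i|<1+\epsilon$, $z_i\neq0$ and $\nu_{k,j}\notin q^{\ZZ}$. Its Taylor series in $\aa$ is $\sum_mc_{I,m}\aa^m=\overline V^!_{I^!}$.
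\end{Lemma}
\begin{proof}
On the contour, $|x_{k,j}|=r^{n-k}|u_{I_j}|$. The positive terms of $\cN_I$ contribute to $\Gamma(\cN_I)$ the denominators $\varphi(\hbar x_{k+1,l}/x_{k,j})$ with $I_l<I_j$ and $\varphi(x_{k,j}/x_{k+1,l})$ with $I_j<I_l$. The negative terms come in pairs $w,w/\hbar$, where $w=x_{k,j}/x_{k,l}$ and $I_j<I_l$. Each pair contributes $(1-w)\varphi(\hbar w)/\varphi(sw)$. For $|a_i|\leq1$, the arguments of these three kinds of denominators have modulus at most $|\hbar|/r$, $r$ and $|s|$, all of which are less than $1$. So the integrand is holomorphic on a slightly larger polydisc. Integrating its Taylor series term by term gives $\sum c_{I,m}\aa^m$, and Proposition \ref{formal} applies.
\end{proof}

For $I=L$, the same integral also gives the vertex function of $X$.

\begin{Lemma}\label{long}
For generic $\aa$ with $|a_i|\leq1$ and small generic $\zz$, we have $B_L=\Gamma(T_L^{1/2})V_L$.
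\end{Lemma}
\begin{proof}
For $I=L$ we have $\nu_{k,j}=s\zeta_j/\zeta_{k+1}$, so $c_{L,m}$ can have poles only on the hypersurfaces $s\zeta_j/\zeta_l\in q^{\ZZ}$ with $j<l$. No form $\ell_m$ with $m\neq0$ vanishes identically on one of them. Indeed, such a form would have exactly two nonzero coefficients, necessarily $q^p-1$ and $q^{-p}-1$. Its zero set would then be $\zeta_j/\zeta_l=q^{\pm p}$, whereas $s\notin q^{\ZZ}$. By (\ref{unique}), every $c_{L,m}$ is therefore holomorphic wherever $c_{L,0}$ is.

Choose a polydisc $|z_i|\leq\rho$ on which $c_{L,0}$ is holomorphic, such that the torus $|z_i|=\rho$ misses the above hypersurfaces. By Lemma \ref{dual} and Cauchy's estimate, $|c_{L,m}|\leq\mathrm{const}\cdot(1+\epsilon/2)^{-|m|}$ on this torus. By the maximum principle, the same bound holds on the polydisc. So the formal series $\overline V_L\in\CC[[\aa,\zz]]$ converges absolutely to $B_L$ for $|a_i|<1+\epsilon/2$ and $|z_i|<\rho$. Collecting it in powers of $\zz$ gives $\Gamma(T_L^{1/2})V_L$.
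\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

Let $\cT'=\cT+\sum_{k,j}\xi_{k,j}^{-1}$ and
$$
\Lambda=\big(\varphi(q)\varphi(\hbar)\big)^{n(n-1)/2}\,\frac{\Gamma(\cT')}{\Theta(\cT')} .
$$
The sum $\cT'$ is symmetric in every row, including the top one. So $\Lambda$ has the same symmetry and does not depend on $I$. By (\ref{basic}) and the quasiperiodicity of $\vartheta$, for any integer $e$ we have
$$
\xi^{-e}h_\nu(\xi)=\varphi(q)\varphi(\hbar)\,\frac{\gamma(1/\xi)}{\vartheta(1/\xi)}\,\frac{\vartheta(q^e\nu\xi)}{\vartheta(q^e\nu)} .
$$
By Lemma \ref{flip} and (\ref{det}),
$$
\Gamma(\cN_I)=\omega_I\,\Theta(\cN_I)\,\frac{\Gamma(\cT)}{\Theta(\cT)}\prod_{k,j}\xi_{k,j}^{-e_{k,j}} .
$$
Since $q^{e_{k,j}}\nu_{k,j}=\hbar^{e_{k,j}}z_j\cdots z_k$, these two formulas show that the integrand of $B_I$ is exactly $\omega_IU_I\Lambda$.

Now take $\zz$ small and generic, and take $\uu$ generic with all $|u_i|=1$. The contour is then $|x_{k,j}|=r^{n-k}$, which is symmetric in each row and independent of $\uu$. We may therefore symmetrize the integrand:
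$$
B_I=\omega_I\langle W_I\rangle,\qquad\text{where}\quad\langle W\rangle=\frac{1}{1!\,2!\cdots(n-1)!}\oint W\Lambda .
$$
Lemma \ref{long} says that $\langle W_L\rangle=\Gamma(T_L^{1/2})V_L$. Permuting $\uu$ gives $\langle W^J\rangle=\Gamma(T_J^{1/2})V_J$ for all $J$. Applying $\langle\,\cdot\,\rangle$ to Lemma \ref{interp}, we obtain
$$
B_I=\omega_I\sum_J\frac{\Stab_{I,J}}{\Theta(T_J^{1/2})}\,\Gamma(T_J^{1/2})\,V_J .
$$
By the identity theorem, this equality extends from the torus $|a_i|=1$ to generic $\aa$ with $0<|a_i|<1+\epsilon$. By Lemma \ref{dual}, the left side is $\overline V^!_{I^!}$. This proves (\ref{goal}), and hence the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AFO} M. Aganagic, E. Frenkel, and A. Okounkov, \textit{Quantum $q$-Langlands correspondence}, arXiv:1701.03146.

\bibitem{AO} M. Aganagic and A. Okounkov, \textit{Elliptic stable envelopes}, J. Amer. Math. Soc. 34 (2021), arXiv:1604.00423.

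\bibitem{BD} T. M. Botta and H. Dinkins, \textit{Vertex functions for bow varieties and their mirror symmetry}, arXiv:2507.13219.

\bibitem{Din} H. Dinkins, \textit{3d mirror symmetry of the cotangent bundle of the full flag variety}, arXiv:2011.08603.

\bibitem{GR} G. Gasper and M. Rahman, \textit{Basic hypergeometric series}, second edition, Cambridge University Press, 2004.

\bibitem{Kor} P. Koroteev, \textit{A-type quiver varieties and ADHM moduli spaces}, arXiv:1805.00986.

\bibitem{KZ} P. Koroteev and A. M. Zeitlin, \textit{qKZ/tRS duality via quantum $K$-theoretic counts}, arXiv:1802.04463.

\bibitem{MN} K. Mimachi and M. Noumi, \textit{An integral representation of eigenfunctions for Macdonald's $q$-difference operators}, Tohoku Math. J. 49 (1997).

\bibitem{NS} M. Noumi and J. Shiraishi, \textit{A direct approach to the bispectral problem for the Ruijsenaars-Macdonald $q$-difference operators}, arXiv:1206.5364.

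\bibitem{Ok} A. Okounkov, \textit{Lectures on $K$-theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem{RSVZ} R. Rim\'anyi, A. Smirnov, A. Varchenko, and Z. Zhou, \textit{Three-dimensional mirror self-symmetry of the cotangent bundle of the full flag variety}, SIGMA 15 (2019), 093, arXiv:1906.00134.

\bibitem{RTV} R. Rim\'anyi, V. Tarasov, and A. Varchenko, \textit{Elliptic and $K$-theoretic stable envelopes and Newton polytopes}, Selecta Math. 25 (2019), arXiv:1705.09344.

\bibitem{Sh} J. Shiraishi, \textit{A commutative family of integral transformations and basic hypergeometric series. I. Eigenfunctions}, arXiv:math/0501251.

\bibitem{SZ} A. Smirnov and Z. Zhou, \textit{3d mirror symmetry and quantum $K$-theory of hypertoric varieties}, arXiv:2006.00118.

\bibitem{TV} V. Tarasov and A. Varchenko, \textit{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque 246 (1997).

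\end{thebibliography}

\end{document}
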